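# Credible Auctions from Commitments Alone: The Trade-off Between Collateral and Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auction is credible if the auctioneer gains nothing from undetectable deviations, such as entering shill bids and later withholding them. For heavy-tailed values, the known fast, truthful, optimal and credible auctions need deposits that grow with the bids, timed cryptography, or secure multi-party computation (MPC). The MPC auction of Ferreira (2026) also needs a broadcast channel and a penalty of $\sum_i \mathrm{Rev}(F_i)$.

We show that commitments suffice, and we determine their cost. Our *Ladder Auction* is an English auction in which each bidder commits in advance to a random sequence of bids. For **every** deposit $k>0$ and all independent distributions with vanishing revenue tails, it is credible, strategyproof and revenue-optimal. It uses only private channels and ends in at most $3+2\,\mathrm{OPT}/k$ rounds in expectation. It extends to all matroids.

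We prove that this trade-off is optimal: every commitment-based implementation of Myerson's auction needs $\Omega(\mathrm{OPT}/k)$ expected rounds on some instance. We also study worst-case guarantees. When values have finite means, three messages per bidder suffice. For equal-revenue values, no commitment-based implementation with a fixed finite penalty has a bounded number of rounds.

## 1 Introduction

A bidder in an online auction sees only what the auctioneer chooses to show. Akbarpour and Li (2020) call an auction *credible* if the auctioneer cannot raise its expected revenue by a deviation that no bidder can detect. They prove that the ascending auction is the only credible, truthful and revenue-optimal auction. It can take as many rounds as there are possible values.

Ferreira and Weinberg (2020) shorten it with cryptographic commitments and a fixed deposit, forfeited by anyone who refuses to open. Their two-round Deferred Revelation Auction (DRA) is credible for values with a monotone hazard rate (MHR). For the equal-revenue distribution it fails with every finite deposit. The auctioneer commits to shill bids, reads the real bids, and withholds the shills that overshoot.

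Later work avoids this attack by adding resources. The Ascending DRA (ADRA) of Essaidi, Ferreira and Weinberg (2022) raises the deposit along with the bid. Chung, Wu and Shi (2025) use timed cryptography. The Sequential Revelation Auction (SRA) of Ferreira (2026) keeps a fixed penalty of $\sum_i\mathrm{Rev}(F_i)$ by computing the winner inside MPC. That paper asks whether another design is credible with a smaller penalty, and it notes that its own cryptography is not yet practical.

We return to the question raised by the DRA: *what can be achieved with only commitments and a fixed deposit?* The answer depends on how rounds are counted. In expectation, commitments handle heavy tails with an arbitrarily small deposit. In the worst case they handle finite means, and they provably fail on equal-revenue values.

### 1.1 Technical Overview

Withholding a shill pays only if the auctioneer knows that a real bidder is close to its limit. We hide that moment among decoys.

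Each bidder draws a Poisson process with mean spacing $k$ below its value and appends the value itself. It commits to this *ladder* one rung at a time. When outbid, it opens more rungs, or shows that none remain. Every rung is a binding offer, but an observer cannot tell whether it is the last. After any history, the chance that the bidder has reached its limit is worth at most $k$ to the auctioneer.

A deviation need not induce a truthful mechanism. We prove instead that it leaves every type of every bidder at least its Myerson information rent. This one-sided inequality bounds revenue by virtual welfare. It holds for each bidder separately, so no broadcast is needed.

The lower bounds use the fact that, without MPC, the probability of a transcript factors across bidders. Credibility then limits how far one message can concentrate a bidder's posterior. To make a large jump in price, some bidder must rule out a long interval of values. With three bidders, we show that the squared jump lengths sum to $O(k)$ per unit of price.

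### 1.2 Our Contribution

1. **Any positive deposit suffices (Theorem 6.1).** With deposit $\varepsilon\cdot\mathrm{OPT}$, the Ladder Auction is exactly credible and exactly optimal, and takes at most $3+2/\varepsilon$ expected rounds for any number of bidders. Aborts never cause a restart.
2. **The trade-off is optimal (Theorem 8.2).** Every commitment protocol for Myerson's auction needs $\Omega(\mathrm{OPT}/k)$ expected rounds on some three-bidder instance. With no deposit, it needs as many rounds as the ascending auction, up to a constant factor.
3. **Worst-case rounds (Theorems 7.1 and 8.3).** For finite means, our *Cap Auction* needs three messages per bidder. For equal-revenue values, no bound on the rounds is compatible with a fixed finite penalty. The DRA's failure therefore extends to all bounded-round commitment protocols, and the SRA's deterministic guarantee cannot be had from commitments.

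| Single-item auction | Tools | Channel | Values | Deposit | Rounds |
|---|---|---|---|---|---|
| DRA (2020) | commitments | private | MHR | monopoly price | 2 |
| ADRA (2022) | commitments | private | i.i.d. | grows with the bid | $O(1)$ expected |
| DRA (2024) | commitments | broadcast | $\alpha$-strongly regular | finite | 2 |
| SRA (2026) | MPC | broadcast | vanishing tail | $\sum_i\mathrm{Rev}(F_i)$ | $O(1)$ without aborts |
| **Ladder** | commitments | private | vanishing tail | any $k>0$ | $3+2\,\mathrm{OPT}/k$ expected |
| **Cap** | commitments | private | finite mean | $4\sum_i\mathbb E[v_i]$ | $n+2$ |

**Practical collateral requirements.** At $k=\mathrm{OPT}$, which never exceeds the SRA's penalty, the Ladder Auction averages at most five rounds. A poor choice of $k$ affects speed but not credibility, so nobody must be trusted to calibrate it.

### 1.3 Related Work

**Credible auctions.** Chitra, Ferreira and Kulkarni (2024) show that broadcast makes the DRA credible for $\alpha$-strongly regular values, and that it is not credible for them over private channels. Ganesh and Zhang (2025) extend the DRA and ADRA to matroids on a public ledger, building on the ascending auction of Bikhchandani et al. (2011). The ADRA is the closest protocol to ours. It also combines commitments with rising prices, but it deters aborts with deposits larger than the current bid. We follow Akbarpour and Li and Essaidi et al. in bounding a deviation's revenue through the bidders' incentives. The lower bounds on penalties in this line of work concern particular auctions, whereas ours cover every commitment protocol.

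**Cryptographic techniques.** Hash chains and gradually opened bids appear in the auctions of Stubblebine and Syverson (1999), Suzuki, Kobayashi and Morita (2000) and Brandt (2001), for efficiency, fair processing and privacy. Hiding a decisive round among random fake ones is an idea from rational secret sharing (Halpern and Teague 2004) and partial fairness (Gordon and Katz 2010). Our lower bounds use an abort attack in the style of Cleve (1986). They also use the rectangle property of communication protocols, which Brandt and Sandholm (2008) applied to auction privacy.

### 1.4 Paper Organization

Section 2 gives the model, and Section 3 explains why a finer price clock does not help. Section 4 defines the Ladder Auction. Sections 5 and 6 prove it credible. Section 7 treats finite means, and Section 8 proves the lower bounds.

## 2 Preliminaries

There are $n$ real bidders with quasilinear utilities and independent private values $v_i\sim F_i$. The feasible sets of winners form a matroid of rank $\rho$. A single item is the case $\rho=1$. Each $F_i$ has a density or a finite support, and has a *vanishing revenue tail*: $z\Pr[v_i\ge z]\to0$ as $z\to\infty$. We write $\mathrm{Rev}(F_i)$ for the best posted-price revenue from bidder $i$, and $\mathrm{OPT}$ for the optimal expected revenue.

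The *revenue curve* of $F_i$ plots $b\Pr[v_i\ge b]$ against $\Pr[v_i\ge b]$. The *ironed virtual value* $\bar\varphi_i$ is the slope of its concave hull, taken right-continuous in the value. Let $B_i$ be the closed set of support points, at or above the smallest monopoly price, where the curve touches the hull. Then $\bar\varphi_i\ge0$ on $B_i$, and

$$b\Pr[v_i\ge b]=\mathbb E\big[\bar\varphi_i(v_i)\mathbf 1\{v_i\ge b\}\big]\qquad(b\in B_i).\tag{1}$$

Let $\lfloor z\rfloor_i$ be the largest element of $B_i$ not exceeding $z$. A truthful bidder bids $\lfloor v_i\rfloor_i$, and makes no bid if $v_i<\min B_i$.

**Definition 2.1 (Myerson mechanism).** Rank bids $b\in B_i$ lexicographically by $(\bar\varphi_i(b),b,i)$. The mechanism $M$ scans the bids from the top and accepts each one that keeps the accepted set independent. A winner pays its *threshold*, the infimum of the bids in $B_i$ with which it would have won.

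The mechanism $M$ is truthful and individually rational. Its expected revenue is

$$\mathrm{OPT}=\mathbb E\Big[\max_{S\text{ independent}}\sum_{i\in S}\bar\varphi_i(v_i)\Big]$$

(Myerson 1981; see Elkind 2007 for finite supports). We use three standard properties of the greedy scan (Oxley 2011).

- **(G1)** A participant wins if and only if those ranked above it do not span it. So lowering or deleting other bids never raises its threshold or makes it lose.
- **(G2)** An independent set $W$ is the winning set if and only if every other bid is spanned by the members of $W$ that outrank it.
- **(G3)** A member $i$ of $W$ keeps winning exactly as long as it outranks every loser whose fundamental circuit in $W$ contains $i$. So thresholds depend only on $W$ and the losing bids.

The next lemma is Myerson's calculation without the assumption of monotonicity. We drop the index $i$.

**Lemma 2.2 (Virtual surplus bound).** Let $x:[0,\infty)\to[0,1]$ be measurable, vanish below $\min B$, and satisfy $x(z)=x(\lfloor z\rfloor)$ elsewhere. Suppose a bidder with no bid pays nothing, and the expected payment $P(b)$ at each $b\in B$ is bounded below by a constant and satisfies

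$$P(b)\le b\,x(b)-\int_0^b x(z)\,dz .$$

Then the expected payment is at most $\mathbb E[\bar\varphi(v)x(v)]$.

*Proof.* Let $\Phi_x(v)$ be the right-hand side at $b=\lfloor v\rfloor$, and $0$ if there is no bid. For $x(z)=\mathbf 1\{z\ge b\}$ with $b\in B$, equation (1) says $\mathbb E[\Phi_x]=\mathbb E[\bar\varphi x]$. Both sides are linear in $x$. By the monotone class theorem, the identity holds for every permitted $x$ that is constant from some $T\in B$ onward. This settles the case of bounded $B$.

Otherwise, apply the identity to $x(z)\mathbf 1\{z<T\}$:

$$\mathbb E[\Phi_x\mathbf 1\{v<T\}]=\mathbb E[\bar\varphi x\mathbf 1\{v<T\}]+\Pr[v\ge T]\int_0^T x .$$

The last term is at most $T\Pr[v\ge T]$, which vanishes as $T\to\infty$ in $B$. ∎

### 2.1 Credibility

We use the model of Ferreira and Weinberg (2020). Bidders talk only to the auctioneer, who alone knows who is present. In a *round*, the bidders send messages and the auctioneer replies. The auctioneer may invent shills, announce false distributions for others and a false matroid, tell different bidders different things, and interleave their sessions.

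**Definition 2.3 (Credibility).** A deviation is *safe* if the following always hold.

- Each real bidder's view, including its own distribution, allocation and payment, could have arisen with an honest auctioneer and some behavior of some other participants.
- The real winners are independent in the true matroid.

The *revenue* of a deviation is the expected net payment of the real bidders. A protocol implementing $M$ is *credible* if no safe deviation has revenue above $\mathrm{OPT}$.

A protocol is *strategyproof* if following it with one's truthful bid is an ex post Nash equilibrium. A participant *aborts* if it fails to send a valid message when one is required.

**Definition 2.4 (Safety against abort).** A protocol is *abort-safe* if, with an honest auctioneer and arbitrary participants, the allocation and prices are those of $M$ on the bids of the participants who did not abort. Any compensation must be covered by forfeited deposits.

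As in the ascending auction, the DRA and the ADRA, the final outcome is binding. An item is not offered again if its winner later defaults. The SRA differs here, because it restarts when its provisional winner refuses to pay.

### 2.2 Cryptography

We treat commitments as ideal, as earlier work on the DRA does. A commitment is an opaque handle that carries its creator's name and is valid only under that name. Its content is fixed at creation, may include other handles, and stays hidden until it is opened. This abstracts hiding, binding and non-malleability. Our protocols use no other cryptography.

## 3 Strawman

Suppose bidders commit to their bids, an ascending clock rises in steps of $\Delta$, and those who survive to the last step open their bids. One might hope that a small step permits a small penalty $k$. It does not.

Take one real bidder with $\Pr[v\ge z]=1/z$, truncated far above the values that matter. Every price earns $1$, so adding shills costs nothing. The auctioneer places shills at $f<r$ within one clock step, where $f>k$. If the real bidder opens a value in $(f,r)$, the auctioneer withholds $r$ and collects $f-k>0$ instead of nothing.

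A smaller step makes this event rarer but no less profitable. The auctioneer must be unable to recognize the event while it can still act.

## 4 The Protocol

**Algorithm 1: Ladder Auction with parameter $k>0$.**

1. **Commit.** Participant $i$, with bid $b_i$, deposits $\rho k$ and samples a Poisson process $\Pi_i$ of rate $1/k$ on $[\min B_i,\infty)$. Its *ladder* lists the *rungs*
$$\{\lfloor z\rfloor_i: z\in\Pi_i,\ z<b_i\}\cup\{b_i\}$$
in increasing order $\theta_1<\dots<\theta_q$. With no bid, $q=0$. It forms the *links* $c_{q+1}=\mathrm{Commit}(\mathsf{end})$ and $c_s=\mathrm{Commit}(\theta_s,c_{s+1})$, and sends $c_1$. The auctioneer announces the participants, their distributions, the matroid and all first links. It forwards every later opening.
2. **Open.** Everyone opens $c_1$. A participant who shows $\mathsf{end}$ *quits*.
3. **Bid.** A participant is *active* until it quits or aborts. Its *standing bid* is its last opened rung. The *leaders* are the winners of $M$ on the standing bids of the active participants. While some active participant is not a leader, run another round:
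   - Each active non-leader opens further links, stopping at the first rung that would win against the leaders' standing bids. If it reaches $\mathsf{end}$ first, it quits.
   - Leaders send nothing.
4. **Settle.** The leaders win. They pay their thresholds against the last rungs of those who quit, computed by (G3). If anyone aborted, each winner receives a *rebate* of $k$ from a forfeited deposit. Those who did not abort recover their deposits.

Showing a rung that is outside $B_i$, or that does not exceed the previous rung, counts as an abort. The *committed bid* of an arbitrary participant is the last rung of the longest well-formed initial part of its ladder.

**Example 4.1.** Two bidders with the same regular distribution compete for one item. Their ladders are $(1.3,2.9,3.8,4.6)$ and $(1.7,2.2,3.1)$. They first open $1.3$ and $1.7$. Bidder 1 then opens $2.9$, bidder 2 opens $2.2$ and $3.1$, and bidder 1 opens $3.8$. Bidder 2 quits, and bidder 1 pays $3.1$. Nobody learns whether $3.8$ was her last rung.

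### 4.1 Safety

**Lemma 4.2.** In every execution, the winners and prices are those of $M$ on the committed bids of the participants who did not abort. Each winner would still win there if it bid only its last opened rung.

*Proof.* Fix a level in the ranking, and consider the span of the active participants whose standing bids lie above it. By (G2), this is the span of the leaders above that level. Leaders stay active through the next round with unchanged standing bids, so the span never shrinks after Step 2.

When a participant with a bid quits, that bid is spanned by the leaders who outrank it. It is therefore spanned by the final leaders whose standing bids outrank it. By (G2), the final leaders are the winning set when they bid their standing bids or anything higher. By (G3), the prices are correct. ∎

One forfeited deposit covers all rebates, so the protocol is abort-safe.

### 4.2 Incentives and Rounds

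**Proposition 4.3.** The Ladder Auction is strategyproof and earns $\mathrm{OPT}$.

*Proof.* Suppose the others follow the protocol. A bidder who aborts gets nothing and loses its deposit. Otherwise, by Lemma 4.2, it receives the outcome of $M$ at its committed bid. The mechanism $M$ is truthful, individually rational and optimal. ∎

**Proposition 4.4.** Let $X$ be the number of rungs that the eventual winners open after Step 2. Every execution has at most $3+2X$ rounds. Under honest play, $\mathbb E[X]\le\mathrm{OPT}/k$.

*Proof.* Let $W$ be the set of eventual winners. Call a round of Step 3 *productive* if some member of $W$ starts it as a non-leader. That member opens a new rung, so at most $X$ rounds are productive.

The rank of the active set is constant after Step 2. Hence the leaders in an unproductive round are exactly $W$. If another round follows, someone has raised its standing bid enough to win against $W$. By (G2), $W$ is then no longer the set of leaders, so that next round is productive. Thus at most $X+1$ rounds are unproductive.

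Under honest play, the winners and their prices $p_i$ depend only on the values. By (G1), winner $i$ opens nothing after its first rung that wins against the others' bids. Almost surely, its earlier rungs come from points of $\Pi_i$ below $p_i$. So $\mathbb E[X\mid \mathbf v]\le\sum_{i\in W}p_i/k$, and we average over $\mathbf v$. ∎

## 5 Bounding Information Leakage Under Abort

**Intuition.** Suppose a bidder with continuous, regular values shows the rung $\theta$. A bidder whose value is $\theta$ would show it for certain. A bidder with a higher value shows a rung in $d\theta$ with probability $d\theta/k$. In the posterior, the type $\theta$ thus counts as much as an interval of length $k$ of higher types. Capturing that type by an abort gains at most $k$ per sale, which the rebate returns.

Fix a safe deviation and a real bidder $i$. Condition on the auctioneer's coins and on the values and coins of all other real bidders. Everything shown to $i$ is now a function of what $i$ has opened. The participants, matroid and ladders displayed to $i$ are fixed before it opens anything, so they are constants.

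Drop the index $i$. Let $x(z)$ be the probability over $\Pi$ that $i$ wins with bid $\lfloor z\rfloor$, with $x=0$ below $\min B$. Let $P(b)$ be its expected payment with bid $b$, net of the rebate.

**Lemma 5.1 (Rent Lemma).** For every $b\in B$,

$$b\,x(b)-P(b)\ \ge\ \int_0^b x(z)\,dz .$$

*Proof.* Call a bid *sufficient* if it wins in $M$ against the committed bids of all other displayed participants. Let $p$ be the infimum of the sufficient bids. Because the deviation is safe, $i$'s view is a legal execution. Lemma 4.2 and (G1) give two facts.

- **(a)** If $i$'s ladder has a sufficient rung, then $i$ wins and its price is at most $p$.
- **(b)** If $i$ wins, its price is at most its last opened rung. If that rung is not sufficient, then someone aborted and $i$ receives the rebate.

Run the protocol with bid $b$. Let $E$ be the event that $i$ wins, and let $\tau$ be its last opened rung.

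*Step 1: The integral counts unused points.* Take a point $z\in\Pi$ with $z<b$. The ladder for the bid $\lfloor z\rfloor$ depends only on $z$ and $\Pi\cap[0,z)$, and it is an initial part of the ladder for $b$. The two executions coincide until the link after $\lfloor z\rfloor$ must be opened, at which point the shorter ladder quits. So the shorter ladder wins if and only if $E$ occurs and $\tau\le z$.

The Mecke formula (Last and Penrose 2017, Chapter 4) states that, for measurable $g\ge0$,

$$\mathbb E\sum_{z\in\Pi}g\big(z,\Pi\cap[0,z)\big)=\frac1k\int_{\min B}^\infty\mathbb E\,g\big(z,\Pi\cap[0,z)\big)\,dz .$$

Let $g$ indicate that $z<b$ and the ladder for $\lfloor z\rfloor$ wins. Then

$$\int_0^b x(z)\,dz=k\,\mathbb E[\mathbf 1_E\,N],\qquad N:=|\Pi\cap[\tau,b)| .\tag{2}$$

We split $E$ into three events. On each, we show that $i$'s expected utility, computed at value $b$, is at least the contribution to (2).

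*Step 2: The event $E_1$ that $i$ wins, $\tau<b$, and $\tau$ is not sufficient.* On $E_1$, let $\zeta$ be the first point of $\Pi$ at or above $\tau$, so that $\lfloor\zeta\rfloor=\tau$ and $\zeta<b$. Put $\zeta=\infty$ elsewhere.

The event $\{\zeta\le z\}$ says that, for some point $z'\in\Pi$ with $z'\le z$ and $z'<b$, the bid $\lfloor z'\rfloor$ is insufficient and its ladder wins. This depends only on $\Pi\cap[0,z]$, so $\zeta$ is a stopping time. The strong Markov property gives

$$k\,\mathbb E[\mathbf 1_{E_1}N]=\mathbb E[\mathbf 1_{E_1}(k+b-\zeta)]\le\mathbb E[\mathbf 1_{E_1}(b-\tau+k)].$$

By (b), the utility on $E_1$ is at least $b-\tau+k$.

*Step 3: The event $E_2$ that $i$ wins and $\tau$ is sufficient.* This event is empty unless $b$ is sufficient. In that case (a) shows that $E_2$ is the complement of $E_1$.

For every $z>p$ the bid $\lfloor z\rfloor$ is sufficient, so $E_1=\{\zeta\le p\}$. Hence $E_2$ is independent of $\Pi\cap(p,b)$. On $E_2$ we have $\tau\ge p$, so almost surely $N\le|\Pi\cap(p,b)|$. Therefore

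$$k\,\mathbb E[\mathbf 1_{E_2}N]\le\Pr[E_2]\,(b-p).$$

By (a), the utility on $E_2$ is at least $b-p$.

*Step 4: The rest of $E$.* Here $\tau=b$, so $N=0$. By (b), the utility is nonnegative.

Summing the three bounds proves the lemma. ∎

## 6 The Ladder Auction is Credible

**Theorem 6.1.** Let $k>0$. For every matroid of rank $\rho$ and all independent distributions as in Section 2, the Ladder Auction with deposit $\rho k$ is credible, strategyproof, revenue-optimal and abort-safe. Under honest play it ends in at most $3+2\,\mathrm{OPT}/k$ rounds in expectation.

*Proof.* Only credibility remains. Fix a safe deviation. Net payments are at least $-k$, so Lemmas 5.1 and 2.2 apply to each real bidder under the conditioning of Section 5. Averaging over that conditioning and summing over bidders bounds the revenue by

$$\mathbb E\Big[\sum_i\bar\varphi_i(v_i)\mathbf 1\{i\text{ wins}\}\Big].$$

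The real winners are always independent in the true matroid, so this is at most $\mathrm{OPT}$. ∎

**Remark 6.2 (Dropping the deposit).** The credibility proof uses only the rebate. If the auctioneer funds the rebate itself, the auction is exactly credible with no deposits. An honest auctioneer then loses at most $k$ per winner, however many participants abort. The deposit covers this loss and stops a bidder from collecting the rebate through a second identity.

## 7 Bounded Rounds for Finite Means

The Ladder Auction hides a bidder's value among higher types. For a worst-case bound on rounds, we hide it among lower types instead.

Assume finite means and put $k_i=4\,\mathbb E[v_i]$. Call participant $i$ *high* if its bid $b_i$ exceeds $k_i/2$, and *low* otherwise. Let $m_i=\mathbb E[b_i\mathbf 1\{\text{high}\}]$. Then $m_i\le k_i/4$, and $\Pr[\text{low}]\ge1/2$ by Markov's inequality.

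**Algorithm 2: Cap Auction.**

1. Each participant deposits $\sum_jk_j$ and commits separately to its bid $b_i$ and to a *cap* $\theta_i\ge b_i$. A high participant sets $\theta_i=b_i$. A low participant draws its cap from the law
$$\Pr[\theta_i\in S]=\mathbb E[b_i\mathbf 1\{\text{high},\,b_i\in S\}]/m_i ,$$
or sets $\theta_i=b_i$ if $m_i=0$.
2. Everyone opens its cap.
3. A participant's *mark* is its bid if that is open, and its cap otherwise. Repeatedly take the undecided participant with the highest-ranked mark.
   - If its bid is unopened, it opens it in the next round. A participant with no bid is then rejected, and a bid above the cap counts as an abort.
   - If its bid is open, accept it if the accepted set stays independent, and reject it otherwise.
4. Winners pay their thresholds. If anyone aborted, every remaining participant $i$ receives $k_i$.

**Theorem 7.1.** If every $F_i$ has a finite mean, the Cap Auction is credible, strategyproof, revenue-optimal and abort-safe for every matroid. Each bidder sends at most three messages, and the auction always ends within $n+2$ rounds.

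*Proof.* Marks bound bids from above, so Step 3 is the greedy scan on the bids of those who do not abort. This gives every claim except credibility, as in Section 4.

For credibility, condition as in Section 5 and define sufficient bids and $p$ as there. An invalid commitment, or a missing bid, counts as a zero bid that never wins. A sufficient bid always wins and pays at most $p$. So bidder $i$'s net payment is at most

$$p\,\mathbf 1\{b_i\text{ sufficient}\}+\Big(b_i\mathbf 1\{i\text{ wins, }b_i\text{ insufficient}\}-k_i\mathbf 1\{\text{abort}\}\Big).$$

By Lemma 2.2, the first term has mean at most $\mathbb E[\bar\varphi_i(v_i)\mathbf 1\{b_i\text{ sufficient}\}]$. The real bidders with sufficient bids all win, so they form an independent set. These terms therefore sum to at most $\mathrm{OPT}$.

It remains to show that the bracket has nonpositive mean. Let $A$ be the event that an abort occurs before $i$ opens its bid. It is determined by $\theta_i$. If $m_i>0$, Bayes' rule gives

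$$\Pr[\text{high}\mid\theta_i]\le\frac{m_i}{\theta_i\Pr[\text{low}]}\le\frac{k_i}{2\theta_i}.$$

In all cases, then, $\mathbb E[b_i\mid\theta_i]\le k_i/2+k_i/2=k_i$. So the bracket has nonpositive mean on $A$.

Outside $A$, a high bidder is decided as soon as it opens, and it wins only if its bid is sufficient. A low bidder has $b_i\le k_i$, and it wins with an insufficient bid only after an abort. In both cases the bracket is nonpositive. ∎

Every $\alpha$-strongly regular distribution with $\alpha>0$ has a finite mean. Theorem 7.1 thus gives exact credibility for this class over private channels, where the DRA fails.

## 8 Lower Bounds

We now consider one item and three bidders. A *commitment protocol* is any synchronous protocol whose parties use private coins, create and open ideal commitments, and send messages from a countable set over private or broadcast channels. The *transcript* lists every message on every channel. It determines whether the protocol has ended and who has won.

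A party's next message depends only on its own value, its own coins and the transcript. So the probability of a transcript $h$ factors as

$$\lambda(h)\,L_1^h(v_1)\,L_2^h(v_2)\,L_3^h(v_3).$$

Here $\lambda$ accounts for the auctioneer, and $L_i^h(v)$ is the probability that bidder $i$ with value $v$ sends its messages in $h$. Summing $L_i$ over $i$'s next message returns the previous $L_i$. The *support* of $i$ at $h$ is $\{v:L_i^h(v)>0\}$, and it shrinks over time. An ideal MPC gadget does not obey this factorization.

Call a commitment protocol **$k$-admissible** for $F$ if the following hold.

1. Honest play implements $M$ for three bidders with distribution $F$.
2. If a bidder other than the highest falls silent in any round, the highest still wins. It pays at least its threshold against the remaining bidder.
3. One bidder's silence costs that bidder and the auctioneer at most $k$ in total, in forfeits and rebates. Payments are otherwise nonnegative.
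4. The protocol is credible when there is one real bidder. As usual, shills may read the real bidder's message in a round before sending their own.

Condition 2 is much weaker than abort-safety, since it promises nothing when the highest bidder leaves. The single-item Ladder Auction is $k$-admissible.

Our instances are discrete *equal-revenue* distributions, for which $z\Pr[v\ge z]=1$ at every support point. For these, $M$ is the second-price auction with threshold payments and ties won by the larger index.

### 8.1 The Abort Inequality

**Lemma 8.1.** Consider a $k$-admissible protocol for an equal-revenue distribution. Let $h$ be a transcript with $\lambda(h)>0$ at which it has not ended, and let $\{i,j,\ell\}=\{1,2,3\}$. Take $f$ in the support of $\ell$ at $h$, and $r,r_0$ in the support of $j$ at $h$.

Let $p_f$ be $i$'s threshold against $f$. Let $p$ be its threshold against both $f$ and $r$, and suppose $p<\infty$. Let $V$ be a set of values with which $i$ outranks both $f$ and $r_0$. For any next message of $i$, its updated likelihood $L$ satisfies

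$$p_f\,\mathbb E[L(v)\mathbf 1\{v\in V\}]\ \le\ p\,\mathbb E[L(v)\mathbf 1\{v\ge p\}]+k\,\mathbb E[L(v)].$$

*Proof.* Let $i$ be the only real bidder, with shills $\ell$ and $j$ playing honestly at values $f$ and $r$. This earns $p\Pr[v\ge p]=1$, the honest revenue from one bidder.

Make one change: if the transcript reaches $h$ and $i$ sends the given message, then $j$ falls silent. This deviation is safe, because the auctioneer runs its own code faithfully.

The continuation does not depend on $j$'s value, so it has the same law as if that value were $r_0$. By Condition 2, every $v\in V$ with $L(v)>0$ therefore wins and pays at least $p_f$. The change in revenue is at least $\lambda(h)L_j^h(r)L_\ell^h(f)>0$ times the left side minus the right side. By credibility it cannot be positive. ∎

### 8.2 Expected Rounds

**Theorem 8.2.** Let $m\ge3$ and $K=48m$. Let $F$ be the equal-revenue distribution on $\{K/(K-s):s=0,\dots,m\}\cup\{2\}$, so that $\mathrm{OPT}=7/4$ for three bidders. For $0\le k\le1/48$, every $k$-admissible protocol takes $\Omega(\min\{m,1/k\})$ rounds in expectation under honest play.

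Taking $m\ge1/k$ matches Theorem 6.1. Taking $k=0$ matches the ascending auction.

*Proof.* Call the value $K/(K-s)$ *type $s$*, and call the value $2$ *type $\top$*. Place bidder $i$'s type $s$ at the *point* $s+i/4$, and place $\top$ above all points. A higher point outranks a lower one.

Let $q_i(y)$ be the prior probability that $i$ lies above $y$. For $0\le y\le m$ and any point $f$ of another bidder,

$$q_i(y)\ge1-\frac{y+1}K,\qquad q_i(f)\le1-\frac{f-1}K ,\tag{3}$$

and $i$'s threshold against $f$ is $1/q_i(f)$. Write

$$G_i^h(y)=\mathbb E[L_i^h(v)\mathbf 1\{i\text{ lies above }y\}],\qquad \bar L_i^h=\mathbb E[L_i^h(v)].$$

*Step 1: The constraint.* Let $h'$ extend $h$ by one round, with $\lambda(h)>0$. Suppose that at $h$:

- all three supports contain type $m$ and a point at most $y$;
- the supports of the two bidders other than $i$ contain $\top$.

The first condition's type $m$ and the second condition already imply that the protocol has not ended. Indeed, the all-$m$ profile is consistent with $h$ and is won by bidder 3. So is a profile in which a bidder other than 3 has $\top$ and wins.

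Let $f$ be a support point of some $\ell\ne i$ at $h$, such that $i$ has no support point in $(y,f]$ at $h'$. This last condition is vacuous if $f\le y$.

Apply Lemma 8.1, with $V$ the values above $\max\{y,f\}$ and $r_0$ the lowest point of $j$. Take $r$ to be type $m$ if $j>i$, and $\top$ if $j<i$. Either way $p=2$, and we obtain

$$G_i^{h'}(y)\le q_i(f)\big(L_i^{h'}(\top)+k\bar L_i^{h'}\big).\tag{4}$$

*Step 2: A clock.* Follow an execution $h_0,h_1,\dots$. Let $\sigma$ be the first round after which some support lacks type $m$, and put $h(t)=h_{\min\{t,\sigma\}}$.

Let $S_t$ consist of all support points at $h(t)$, together with the three points of type $m$. Then $S_t\subseteq S_{t-1}$. A *block* is a maximal run of consecutive points of $S_t$ owned by one bidder.

Set $g_0=3/4$. While $g_{t-1}<m$, find each bidder's first point of $S_t$ after $g_{t-1}$, and take the last of these three points. Let $g_t$ be the end of its block. Let $T$ be the first index with $g_T\ge m$, and put $D_t=g_t-g_{t-1}$. Since $D_t\ge1/2$, the index $T$ is bounded.

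Put $t'=\min\{t,\sigma\}$. At $h_{t'-1}$, every support contains type $m$ and a point at most $g_{t-1}$, and all points of $S_{t-1}$ are genuine support points. So if the other two bidders have type $\top$, then (4) holds at $h'=h(t)$ whenever

- $y\ge g_{t-1}$,
- $f\in S_{t-1}$ belongs to a bidder other than $i$, and
- $i$ has no point of $S_t$ in $(y,f]$.

*Step 3: Long steps force large choices of $f$.* We choose such a point $f_i(y)$ for every $i$ and every $y\in[g_{t-1},g_t)$.

Let $e_1<\dots<e_u=g_t$ be the ends of the blocks of $S_t$ in $(g_{t-1},g_t]$, and put $e_0=g_{t-1}$. By construction, the owner $j^*$ of the last block owns none of the earlier ones. For $y\in[e_{s-1},e_s)$, choose as follows.

- The owner of block $s$ takes $f=e_{s-1}$. There is one exception, when $s=1$ and this bidder also owns $e_0$. It then takes the next point of $S_{t-1}$ after $e_0$, which belongs to another bidder because $e_0$ ends a block of $S_{t-1}$. In every case $f\ge e_{s-1}$.
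- If $s<u$, bidder $j^*$ takes $f=e_{u-1}$, and the remaining bidder takes $f=e_s$.
- If $s=u$, both non-owners take $f=e_u$.

On each block with $s<u$, the function $(e_{s-1}-y)+(e_s-y)$ integrates to zero. Hence

$$\int_{g_{t-1}}^{g_t}\sum_i\big(f_i(y)-y\big)\,dy\ \ge\ \frac{(e_{u-1}-e_0)^2}2+\frac{(e_u-e_{u-1})^2}2\ \ge\ \frac{D_t^2}4 .$$

All points are at most $m+3/4$, so the range $y>m$ contributes less than $2$. Summing over $t$,

$$\int_{3/4}^{m}\sum_i\big(f_i(y)-y\big)\,dy\ \ge\ \frac14\sum_{t\le T}D_t^2-2 .\tag{5}$$

*Step 4: On average, $f_i(y)$ is close to $y$.* Let $Q$ be the law of the honest execution in which all three types are $\top$. Fix $i$ and $y\in[3/4,m)$. Stop the execution at $h(t)$ for the step $t$ with $g_{t-1}\le y<g_t$.

Weight each stopped transcript by $w(h)=\lambda(h)L_j^h(\top)L_\ell^h(\top)$. Suppose $j$ and $\ell$ have type $\top$. By Step 1, the protocol cannot end before round $\sigma$, so it reaches exactly one stopped transcript, whatever $i$'s type. Therefore

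$$\sum_h w(h)G_i^h(y)=q_i(y),\qquad\sum_hw(h)\bar L_i^h=1,\qquad w(h)L_i^h(\top)=Q(h).$$

Summing (4) with these weights gives $q_i(y)\le\mathbb E_Q[q_i(f_i(y))]+k$. By (3),

$$\mathbb E_Q[f_i(y)]-y\le2+kK .$$

Combining this with (5),

$$\mathbb E_Q\sum_{t\le T}D_t^2\le12m(2+kK)+8\le16m(2+kK).\tag{6}$$

*Step 5: The clock usually finishes before $\sigma$.* Now stop at $h(T)$. Apply (4) with $y=m$, and with $f$ the lowest support point of another bidder one round earlier. This gives $G_i(m)\le L_i(\top)+k\bar L_i$.

If type $m$ is missing from $i$'s support, then $G_i(m)=L_i(\top)/2$. Summing with the weights $w$ gives

$$1-\frac mK\le1-\frac12\,Q[i\text{ lacks type }m\text{ at }h(T)]+k .$$

That probability is thus at most $2(m/K+k)\le1/12$. A union bound gives $Q[\sigma\le T]\le1/4$.

By (6) and Markov's inequality, with $Q$-probability at least $1/2$ we have both $\sigma>T$ and $\sum_tD_t^2\le64m(2+kK)$. On this event the protocol lasts more than $T$ rounds. By Cauchy–Schwarz,

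$$T\ge\frac{(m-3/4)^2}{\sum_tD_t^2}\ge\frac{m}{128\,(2+48km)} .$$

All three types equal $\top$ with prior probability $1/8$, which completes the proof. ∎

### 8.3 Worst-Case Rounds

**Theorem 8.3.** For every $k$ and $R$ there is an $m$ with the following property. Every $k$-admissible protocol for the equal-revenue distribution on $\{1,2,4,\dots,2^m\}$ lasts more than $R$ rounds with positive probability under honest play. For the untruncated distribution on $\{1,2,4,\dots\}$, no $k$-admissible protocol has a bounded number of rounds, for any finite $k$.

*Proof.* Assume without loss of generality that $k\ge1$. Call the value $2^s$ *type $s$*, and write $A_i^h(z)=\mathbb E[L_i^h\mid\text{type}\ge z]$.

Call a transcript $h$ with $\lambda(h)>0$ *$\delta$-spread* if some $Y\subseteq\{0,\dots,m-1\}$ with $|Y|\ge\delta m$ satisfies

$$L_i^h(y)\ge\delta A_i^h(z)>0\qquad\text{for all }i,\ y\in Y,\ z\in Y\cup\{0\}.$$

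The empty transcript is $1$-spread. If $|Y|\ge2$, profiles in $Y^3$ have different winners, so the protocol has not ended.

We show that if $\delta m\ge4$, some one-round extension of $h$ is $\delta'$-spread, where

$$C=\frac{6k\,2^{4/\delta}}{\delta},\qquad\delta'=\frac{\delta}{16C^3}.$$

Iterating $R$ times from $\delta=1$ gives a number $\delta_R>0$ that depends only on $k$ and $R$. Any $m\ge4/\delta_R$ then proves the theorem. The same argument applies to the untruncated distribution.

*Step 1: No message singles out a type.* Let $r=\max Y$. Let $Y'$ consist of the elements of $Y$ whose predecessor in $Y$ is within distance $4/\delta$. Fewer than $\delta m/4$ gaps are longer than that, so $|Y'|\ge\delta m/2$.

Fix a bidder and drop its index. A superscript $a$ denotes its likelihood after the next message $a$. Put

$$\beta(a)=2A^a(r)+kA^a(0).$$

For $z\in Y'$, apply Lemma 8.1 with $f=r_0$ the predecessor of $z$, with the top shill at type $r$, and with $V$ the types at least $z$. Here $p_f\ge2^f$ and $2^r\le p\le2^{r+1}$, so

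$$A^a(z)\le2^{4/\delta}\beta(a).\tag{7}$$

This also holds for $z=0$, since $k\ge1$.

Let $\beta=\sum_a\beta(a)=2A^h(r)+kA^h(0)$, and define a probability distribution by $\mu(a)=\beta(a)/\beta$. Because $h$ is spread, $\beta\le3kL^h(y)/\delta$ for every $y\in Y$. Also $L^a(y)\le2A^a(y)$. So type $y\in Y'$ sends $a$ with probability

$$L^a(y)/L^h(y)\le C\mu(a).$$

*Step 2: Some messages suit many types.* Say that $a$ *suits* $y$ if $L^a(y)/L^h(y)\ge\mu(a)/2>0$. Type $y$ sends an unsuitable message with probability at most $1/2$. By Step 1, the messages that suit $y\in Y'$ have $\mu$-measure at least $1/(2C)$.

Draw the three bidders' messages independently from their distributions $\mu$. By averaging, some triple suits every type in a set $Y''\subseteq Y'$ with

$$|Y''|\ge|Y'|/(2C)^3\ge\delta'm .$$

Extend $h$ by this triple and by any auctioneer message of positive probability. For $y\in Y''$ and $z\in Y''\cup\{0\}$, inequality (7) gives

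$$L^a(y)\ge\frac{\beta(a)L^h(y)}{2\beta}\ge\frac{\delta\,\beta(a)}{6k}\ge\frac{A^a(z)}C\ge\delta'A^a(z).$$

These likelihoods are positive, so the extension is $\delta'$-spread. ∎

**Remark 8.4 (Comparison with MPC).** On the instances of Theorem 8.3, the SRA with penalty $3$ meets Conditions 1–4 and takes a constant number of rounds under honest play. Ferreira's theorem assumes densities, but Condition 4 can be checked directly. A shill is the provisional winner only when the real value lies below a cutoff. Conditioned on that event no price earns more than $1$, which the penalty covers.

**Remark 8.5 (Scope).** Both lower bounds concern the mechanism $M$, which the DRA, ADRA and SRA all implement. On equal-revenue instances other mechanisms tie with $M$ in revenue, and our theorems do not address them. However, for a fixed protocol the gain from a deviation is continuous in the prior. A protocol that beats either bound on a finite support therefore also fails for all nearby priors. These include strictly regular ones, for which the allocation of $M$ is the only optimal one up to ties.

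## 9 Conclusion

With commitments and a fixed deposit $k$, the expected round complexity of a credible Myerson auction for one item is $\Theta(1+\mathrm{OPT}/k)$ in the worst case over distributions. Heavy tails require neither MPC nor broadcast nor large deposits. They do rule out a worst-case round bound with a penalty proportional to revenue, and that is the guarantee MPC adds.

**Sharper penalties and richer settings.** For worst-case rounds, we have not found the best deposit between the bounds of Theorems 7.1 and 8.3. For matroids, we do not know whether the factor $\rho$ in the deposit is needed. Our lower bounds treat commitments as ideal, and it would be interesting to know whether beating them implies oblivious transfer. Correlated values remain open.

**Practical implementation.** A ladder can be built as a salted hash chain with at most $2+v_i/k$ links in expectation. On a finite support, sampling it takes only independent coin flips. A support point $b\in B_i$ below the bid, with successor $b^+$ in $B_i$, becomes a rung with probability $1-e^{-(b^+-b)/k}$.
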